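\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tc}{\widetilde{c}}

\begin{document}

\title[A direct proof of the reduction to Poisson groupoids]{From Courant sigma models to Poisson groupoids: a direct proof of the reduction theorem}
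\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera and Cueca relate the Courant sigma model of a Lie bialgebroid $(A,A^*)$ to the Poisson sigma model of its Poisson groupoid $G$ through a reduction theorem: a coisotropic submanifold of the space of paths in $T^*[1]A$ has quotient $T^*[1]G$. We give a short, self-contained proof. The quotient map is written in closed form, and the Liouville form and the hamiltonian descend because their integrands are total derivatives. The proof needs no algebroid homotopies, no cotangent groupoid and no integration theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sigma model on a cylinder $\Sigma\times I$, with $I=[0,1]$, can be viewed as a sigma model on $\Sigma$ whose target is a space of paths. Cabrera and Cueca \cite{CC} studied the Courant sigma model (CSM) of the double $A\oplus A^*$ of a Lie bialgebroid in this way. They found that the space of paths reduces to the target of the Poisson sigma model (PSM) of the Poisson groupoid integrating $(A,A^*)$. This reduction theorem \cite[Theorem 5.5]{CC} is the rigorous result behind their field-theoretic argument. We reprove it here using a linear differential equation and the Leibniz rule.

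\medskip
\noindent{\bf Main ingredients.}
Let $\pi_A$ be the linear Poisson structure on $A$ given by the Lie algebroid $A^*$, regarded as a function of degree $2$ on $T^*[1]A$. The path space $\cZ_0=\Map(I,T^*[1]A)$ carries
\[
\lambda=\int_I ev^*\lambda_{\can},\qquad \omega=\delta\lambda,\qquad \theta=\int_I ev^*\pi_A,
\]
where $\delta$ is the de Rham differential of the path space. The CSM determines a submanifold $\cC\subset\cZ_0$, cut out by the differential equations \eqref{eq:C} below. The reduced space $\cZ_{\red}$ is the quotient of $\cC$ by the null foliation of $\omega|_{\cC}$.

\medskip
\noindent{\bf Main result.}

\begin{theorem}[Cabrera--Cueca]\label{thm:main}
Let $(A,A^*)$ be the Lie bialgebroid of a Poisson groupoid $(G\rightrightarrows M,\pi_G)$ with $1$-connected source fibers. There is a surjective map $q:\cC\to T^*[1]G$, with connected fibers and locally the projection from a product, such that
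\begin{equation}\label{eq:main}
\lambda|_{\cC}=q^*\lambda_{\can},\qquad \theta|_{\cC}=q^*\pi_G .
\end{equation}
The fibers of $q$ are the leaves of the null foliation of $\omega|_{\cC}$. Hence the quotient $\cC\to\cZ_{\red}$ is regular, and the reduced QP-manifold is
\[
(\cZ_{\red},\,\omega_{\red},\,\lambda_{\red},\,\theta_{\red})=(T^*[1]G,\,\omega_{\can},\,\lambda_{\can},\,\pi_G).
\]
\end{theorem}

\noindent{\bf Summary of arguments and outline.}
A point of $\cC$ is a path of covectors $u(t)$ over an algebroid path $a(t)$. The latter integrates to a path $g(t)$ in $G$. By solving a linear equation along $g$, we lift $u$ to a path of covectors $\xi(t)\in T^*_{g(t)}G$ with
\[
\pair{u}{\delta a}=\frac{d}{dt}\pair{\xi}{\delta g},\qquad
\pi_A(u,u')=\frac{d}{dt}\,\pi_G(\xi,\xi').
\]
We put $q(u)=\xi(1)$. Integrating these two identities over $I$ gives \eqref{eq:main}. The null foliation need not be computed beforehand: once $\omega|_\cC=q^*\omega_{\can}$ is known, its leaves must be the fibers of $q$.

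Section \ref{sec:prel} fixes the data. The whole proof is in Sections \ref{subsec:paths} and \ref{subsec:lift}. Section \ref{subsec:gauge} checks that the fibers of $q$ are also the gauge orbits, Section \ref{subsec:field} returns to the sigma models, and Section \ref{sec:ex} computes $q$ in two examples.

\medskip
\noindent{\bf Related results in the literature.}
The proof in \cite{CC}, the only one we know of, identifies $\cC$ with the algebroid paths of the cotangent algebroid $T^*A\to A^*$ and then quotes three results. Paths modulo algebroid homotopy form the source-simply-connected integration \cite{CaFe,CrFe}. For $T^*A$ this integration is the cotangent groupoid of $G$ \cite{Cat}. Finally, the lift of $\pi_A$ to paths descends to $\pi_G$ \cite[\S3.3]{ILX}. We use none of these results.

The tools that replace them are classical. The passage from $a$ to $g$ is the elementary starting point of \cite{CrFe}, and we include its proof. Up to sign conventions, $\xi$ is the lift of a cotangent path along the symplectic realization $T^*G\to A^*$, as in \cite{CrFe2}. The pairing of $\xi$ with variations is the adjoint equation method of optimal control; see \cite{GJ} for algebroids. Multiplicative forms are written as integrals along paths in \cite[\S7]{BC} and \cite{CMS}. Our contribution is the observation that this one lift, in the form \eqref{eq:xi}, proves every assertion of the theorem directly.

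\medskip
\noindent{\bf About the scope of the paper.}
Cabrera and Cueca also state an equality of expectation values \cite[Claim 1.1]{CC}, which they derive from the theorem by heuristic manipulations of path integrals. Corollary \ref{cor:action} proves the identity between actions that those manipulations use. The path integrals remain formal, here as there, and we do not claim that equality as a theorem.

\section{Preliminaries: Poisson groupoids and the reduction data}\label{sec:prel}

\subsection{The Lie bialgebroid of a Poisson groupoid}

Let $G\rightrightarrows M$ have source $\src$ and target $\tar$. We assume that $M$ and the source fibers are Hausdorff, but $G$ need not be. The Lie algebroid is $A=\ker T\src|_M$, with anchor $\rho=T\tar$. A section $e$ of $A$ extends to a right-invariant vector field $\rv e$, and $[\rv e,\rv{e'}]=\rv{[e,e']}$. Define
\[
J:T_g^*G\to A^*_{\tar(g)},\qquad \pair{J\xi}{e}=\pair{\xi}{\rv e}.
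\]
We use $J$ to identify the conormal bundle $N^*M$ of the units with $A^*$. Since $\tar$ restricts to the identity of $M$,
\begin{equation}\label{eq:split}
T^*_{1_x}G=A_x^*\oplus\tar^*T_x^*M .
\end{equation}

Let $\pi_G$ make $G$ a Poisson groupoid. Its Lie bialgebroid is obtained as follows \cite[\S\S2--3]{MX}. The units are coisotropic,
\begin{equation}\label{eq:D0}
\pi_G(b,b')=0\qquad\text{for } b,b'\in N_x^*M,
\end{equation}
and $A^*=N^*M$ is a Lie algebroid with $[df,df']=d\{f,f'\}$ for functions $f,f'$ vanishing on $M$. Write $\trho$ for its anchor and $d_*$ for its differential. For $\xi,\xi'\in T_g^*G$, $\mu\in T^*_{\tar(g)}M$ and $e\in\Gamma(A)$, one has
\begin{equation}\label{eq:D}
\pi_G(\xi,\tar^*\mu)=\pair{\mu}{\trho J\xi},\qquad
(L_{\rv e}\pi_G)(\xi,\xi')=-(d_*e)(J\xi,J\xi').
\end{equation}
The first formula says that $T\tar\circ\pi_G^\sharp=\trho\circ J$. The second says that $L_{\rv e}\pi_G$ is right-invariant. Its value is read off at the units from
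\[
(L_{\rv e}\pi_G)(df,df')=\rv e\{f,f'\}-\{\rv e f,f'\}-\{f,\rv e f'\}.
\]
Formulas \eqref{eq:D0} and \eqref{eq:D} are the standard rules for differentiating $\pi_G$; see also \cite[Theorem 2.19]{ILX} and \cite[\S3.3]{BD}. They express the hypothesis of Theorem \ref{thm:main}, and they are the only quoted facts in its proof.

\subsection{The reduction data}\label{subsec:data}

Take coordinates $x^i$ on $M$ and a local frame $e_\alpha$ of $A$, with fiber coordinates $a^\alpha$. Let $\rho^i_\alpha,c^\gamma_{\alpha\beta}$ and $\trho^{\alpha i},\tc^{\alpha\beta}_\gamma$ be the structure functions of $A$ and $A^*$. Write a covector on $A$ as $u=p_i\,dx^i+b_\alpha\,da^\alpha$. Its restriction to the fiber of $A$ is a well-defined element $b\in A^*$, and
\begin{equation}\label{eq:piA}
\pi_A(u,u')=\trho^{\alpha i}(b_\alpha p'_i-b'_\alpha p_i)+\tc^{\alpha\beta}_\gamma a^\gamma b_\alpha b'_\beta .
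\end{equation}

Let $C$ be the space of smooth paths $u:I\to T^*A$ satisfying
\begin{equation}\label{eq:C}
\dot x^i=\rho^i_\alpha a^\alpha,\qquad
\dot b_\alpha=\rho^i_\alpha p_i+c^\gamma_{\beta\alpha}a^\beta b_\gamma .
\end{equation}
The first equation defines the space $PA$ of \emph{algebroid paths} $a:I\to A$. The second is linear in $(p,b)$, so $C$ is a vector bundle over $PA$. By definition $\cC=C[1]$. Path spaces have their usual Fr\'echet structures, for which a map is smooth if it takes smooth finite-dimensional families to smooth families.

The shift has a simple meaning here. The form $\lambda|_\cC$ is a bilinear pairing between $C$ and $TPA$, and the function $\theta|_\cC$ is a skew bilinear form on the fibers of $C$:
\begin{equation}\label{eq:data}
\lambda(u;\delta a)=\int_I\pair{u}{\delta a}\,dt,\qquad
\theta(u,u')=\int_I\pi_A(u,u')\,dt .
\end{equation}
Here $\pair{u}{\delta a}=p_i\,\delta x^i+b_\alpha\,\delta a^\alpha$. It therefore suffices to construct $q$ as a vector bundle map $C\to T^*G$ and to check \eqref{eq:main} on these bilinear expressions.

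These are the data of \cite[Proposition 5.4]{CC}.\footnote{The local formulas given there for $\cC$ and $\theta$ become ours after reversing $t$ and putting $(X,\dot A,\dot P,B)=(x,a,-p,b)$. The relative sign of the two terms of $\lambda$, which depends on Koszul conventions, is then forced. With the opposite sign, the constraints are not coisotropic even for $A=T\bR$.}

\section{The reduction theorem and its field-theoretic application}\label{sec:proof}

\subsection{From algebroid paths to the groupoid}\label{subsec:paths}

We first extend each algebroid path to a time-dependent section. Using local frames and a partition of unity, fix locally finite families of compactly supported sections $f_j\in\Gamma(A)$ and $f^j\in\Gamma(A^*)$ with $\sum_j f_j\otimes f^j=\mathrm{id}_A$. For $a\in PA$ with base path $x$, put
\[
\sigma_t=\sum_j\pair{f^j}{a(t)}\,f_j\in\Gamma(A).
\]
This sum is finite, depends smoothly on $a$, and satisfies $\sigma_t(x(t))=a(t)$.

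Let $\Phi_t$ and $\varphi_t$ be the flows of $\rv{\sigma_t}$ and $\rho(\sigma_t)$ starting at time $0$. Both exist for all $t\in I$. Indeed, by compactness of the support, the integral curves of $\rv{\sigma_t}$ through units exist for a uniform time. Right translation gives the same time for the curves through all other arrows. These curves stay in source fibers, so they are unique. We have
\[
\src\circ\Phi_t=\src,\qquad \tar\circ\Phi_t=\varphi_t\circ\tar,\qquad x(t)=\varphi_t(x(0)).
\]
Put $g(t)=\Phi_t(1_{x(0)})$ and $q_0(a)=g(1)$.

\begin{lemma}\label{lem:base}
The map $q_0:PA\to G$ is surjective, has connected fibers, and is locally the projection from a product.
\end{lemma}

\begin{proof}
Since $\tar(g(t))=x(t)$, we have $\dot g\,g^{-1}=a$. Conversely, let $g$ be a path that starts at a unit and stays in its source fiber. Then $a=\dot g\,g^{-1}$ is an algebroid path, and $g$ is an integral curve of the corresponding $\rv{\sigma_t}$. Both constructions preserve smooth families, so they identify $PA$ with the space of such paths $g$. The fiber $q_0^{-1}(h)$ is thus the space of paths from $1_{\src(h)}$ to $h$ in a source fiber. It is nonempty and connected because the source fibers are $1$-connected.

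Now fix $a$ and its flow $\Phi_t$. Take a chart $(y,v)\in U\times\bR^r$ of $G$ around $1_{x(0)}$ in which $\src(y,v)=y$ and the units are $\{v=0\}$. Every path close to $g$ is uniquely of the form
\[
t\mapsto\Phi_t\big(y,\ tv+v_0(t)\big),\qquad (y,v)\in U\times\bR^r,\quad v_0(0)=v_0(1)=0 .
\]
Its endpoint is $\Phi_1(y,v)$, so in these coordinates $q_0$ forgets $v_0$.
\end{proof}

\subsection{The quotient map}\label{subsec:lift}

Let $u$ be a path of covectors over $a\in PA$. Pull it back by the section $\sigma_t:M\to A$ to get
\[
\mu(t)=\sigma_t^*u(t)\in T^*_{x(t)}M,\qquad\text{that is,}\qquad \mu_i=p_i+b_\gamma\,\partial_i\sigma^\gamma .
\]
The pair $(b,\mu)$ is arbitrary and determines $u$. In these variables, the second constraint in \eqref{eq:C} and the two integrands in \eqref{eq:data} read
\begin{align}
\tfrac{d}{dt}\pair{b}{e}&=\pair{\mu}{\rho e}+\pair{b}{[\sigma_t,e]}\qquad\text{for all } e\in\Gamma(A),\label{eq:F1}\\
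\pair{u}{\delta a}&=\pair{\mu}{\delta x}+\pair{b}{\delta\sigma_t},\label{eq:F2}\\
\pi_A(u,u')&=\pair{\mu'}{\trho b}-\pair{\mu}{\trho b'}-(d_*\sigma_t)(b,b').\label{eq:F3}
\end{align}
To verify these, substitute, respectively,
\begin{align*}
[\sigma,e_\alpha]&=(c^\gamma_{\beta\alpha}\sigma^\beta-\rho^i_\alpha\partial_i\sigma^\gamma)\,e_\gamma,\\
\delta a^\gamma&=\partial_i\sigma^\gamma\,\delta x^i+\delta\sigma^\gamma,\\
(d_*\sigma)(b,b')&=\trho^{\alpha i}\partial_i\sigma^\gamma\,(b_\alpha b'_\gamma-b'_\alpha b_\gamma)-\tc^{\alpha\beta}_\gamma\sigma^\gamma b_\alpha b'_\beta .
\end{align*}
In each case the terms containing $\partial_i\sigma^\gamma$ cancel. In \eqref{eq:F1} it is enough to take $e=e_\alpha$, because $\dot x=\rho(a)$ makes both sides obey the same Leibniz rule in $e$. Note that, for a given $\mu$, equation \eqref{eq:F1} is a linear differential equation for $b$. It has exactly one solution for each initial value $b(0)$.

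For $u\in C$ we now define, using \eqref{eq:split},
\begin{equation}\label{eq:xi}
\xi(t)=(\Phi_t^{-1})^*\Big(b(0)+\tar^*\!\int_0^t\varphi_\tau^*\mu(\tau)\,d\tau\Big)\in T^*_{g(t)}G,
\qquad q(u)=\xi(1).
\end{equation}
This is a smooth vector bundle map $q:C\to T^*G$ covering $q_0$.

\begin{lemma}\label{lem:key}
Let $u,u'\in C$ lie over $a\in PA$ and have lifts $\xi,\xi'$. Let $\delta a\in T_aPA$, and let $\delta g$ be the induced variation of $g$. Then
\[
J\xi=b,\qquad \frac{d}{dt}\pair{\xi}{\delta g}=\pair{u}{\delta a},\qquad
\frac{d}{dt}\,\pi_G(\xi,\xi')=\pi_A(u,u').
\]
\end{lemma}

\begin{proof}
For tensors along $g$, let $D=(\Phi_t)_*\circ\frac{d}{dt}\circ\Phi_t^*$. This operator satisfies the Leibniz rule for contractions, and it acts as $L_{\rv{\sigma_t}}$ on tensor fields defined on $G$. Moreover,
\[
D\xi=\tar^*\mu,\qquad D\,\delta g=\rv{\delta\sigma_t}.
\]
The first equality follows from \eqref{eq:xi} and $\tar\circ\Phi_t=\varphi_t\circ\tar$. For the second, write $V=\rv{\sigma_t}$. In a chart, $D\eta=\dot\eta-(\partial V)\eta$ for a vector $\eta$ along $g$. Varying the equation $\dot g=V(g)$ then gives $D\,\delta g=\delta V$.

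We apply the Leibniz rule three times. First, for $e\in\Gamma(A)$,
\[
\frac{d}{dt}\pair{\xi}{\rv e}=\pair{\tar^*\mu}{\rv e}+\pair{\xi}{[\rv{\sigma_t},\rv e]}
=\pair{\mu}{\rho e}+\pair{J\xi}{[\sigma_t,e]}.
\]
So $J\xi$ solves \eqref{eq:F1} with initial value $b(0)$, and therefore $J\xi=b$. Second, by \eqref{eq:F2},
\[
\frac{d}{dt}\pair{\xi}{\delta g}=\pair{\tar^*\mu}{\delta g}+\pair{\xi}{\rv{\delta\sigma_t}}
=\pair{\mu}{\delta x}+\pair{b}{\delta\sigma_t}=\pair{u}{\delta a}.
\]
Third, by \eqref{eq:D} and \eqref{eq:F3},
\begin{align*}
\frac{d}{dt}\,\pi_G(\xi,\xi')&=\pi_G(\xi,\tar^*\mu')+\pi_G(\tar^*\mu,\xi')+(L_{\rv{\sigma_t}}\pi_G)(\xi,\xi')\\
&=\pair{\mu'}{\trho b}-\pair{\mu}{\trho b'}-(d_*\sigma_t)(b,b')=\pi_A(u,u').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An element of $C$ over $a$ is freely determined by $b(0)\in A^*_{x(0)}$ and the path $\varphi_t^*\mu(t)$ in the vector space $T^*_{x(0)}M$. By \eqref{eq:split} and \eqref{eq:xi}, giving $q(u)$ is the same as giving $b(0)$ and the mean of this path. Hence
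\[
C\cong q_0^*T^*G\oplus K,
\]
where $K_a$ is the space of paths of mean zero in $T^*_{x(0)}M$, and $q$ is the projection to $T^*G$. By Lemma \ref{lem:base}, $q$ is surjective, has connected fibers, and is locally the projection from a product. The local products are compatible with the linear structures, so the same holds for $q:\cC\to T^*[1]G$.

Next, integrate the last two identities of Lemma \ref{lem:key} over $I$. At $t=0$ the covectors $\xi,\xi'$ are conormal to $M$ and $\delta g$ is tangent to $M$. Thus $\pair{\xi}{\delta g}$ vanishes there, and so does $\pi_G(\xi,\xi')$ by \eqref{eq:D0}. We obtain
\[
\lambda(u;\delta a)=\pair{q(u)}{Tq_0(\delta a)},\qquad \theta(u,u')=\pi_G\big(q(u),q(u')\big),
\]
which is \eqref{eq:main}.

Applying $\delta$ gives $\omega|_\cC=q^*\omega_{\can}$. Since $\omega_{\can}$ is nondegenerate and $q$ is locally a projection, the null distribution of $\omega|_\cC$ is $\ker Tq$. The fibers of $q$ are connected, so they are its leaves. Therefore $\cZ_{\red}=T^*[1]G$, and \eqref{eq:main} identifies the reduced structures.
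\end{proof}

Because $Tq_0$ is surjective, the formula for $\lambda$ also shows that $q$ does not depend on the choice of the sections $f_j,f^j$.

\subsection{Comparison with gauge transformations}\label{subsec:gauge}

The proof above did not use that $\cC$ is coisotropic. For completeness we check this, and we check that the null foliation is generated by the constraints. The argument is the standard one for the PSM with target $A^*$; compare \cite{CaFe,Cat}. It is homogeneous for the scaling of $(p,b)$, so we again work before the shift.

Put $z=(x,b)$ and $w=(-p,a)$. Let $\Pi$ be the linear Poisson structure on $A^*$, with $\{b_\alpha,b_\beta\}=c_{\alpha\beta}^\gamma b_\gamma$ and $\{b_\alpha,x^i\}=\rho_\alpha^i$. Then $\omega=\int_I\delta z^k\wedge\delta w_k$, and \eqref{eq:C} becomes
\[
\Psi^l:=\dot z^l-w_k\Pi^{kl}(z)=0 .
\]
Let $\chi$ be a path of covectors along $z$ that vanishes on $\partial I$. The \emph{gauge transformation} $v_\chi$ at $u\in C$ is defined by $\omega(v_\chi,\cdot)=\int_I\chi_l\,\delta\Psi^l$. Its components are
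\[
\delta z^l=\chi_k\Pi^{kl},\qquad \delta w_m=\dot\chi_m+\partial_m\Pi^{kl}\,w_k\chi_l .
\]

\begin{proposition}
The $\omega$-orthogonal of $T_uC$ consists of the vectors $v_\chi$, and these are tangent to $C$. Thus $C$ is coisotropic and the fibers of $q$ are the gauge orbits.
\end{proposition}

\begin{proof}
By definition $v_\chi$ is orthogonal to $T_uC$. It is tangent to $C$ because
\[
\delta\Psi^n(v_\chi)=w_k\chi_l\big(\Pi^{km}\partial_m\Pi^{ln}+\text{cyclic in }k,l,n\big)=0 .
\]

Conversely, let $v$ be orthogonal to $T_uC$. Choose a frame along $u$ in which a tangent vector to the path space is $(\zeta,y)$, with $\zeta=\delta z$. Then
\[
\delta\Psi=\dot\zeta-R\zeta-Ny,\qquad \omega(v,\cdot)=\int_I(f\zeta+hy),
\]
for smooth matrix functions $R,N,f,h$ of $t$. Solve $\dot\chi+\chi R=-f$ with $\chi(1)=0$. Integration by parts gives
\[
\omega(v,\cdot)-\int_I\chi\,\delta\Psi=\chi(0)\zeta(0)+\int_I(h+\chi N)\,y .
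\]
The left side vanishes on $T_uC$. There $\zeta(0)$ and $y$ are arbitrary, since $\Psi=0$ is a differential equation for $z$ with free parameter $w$. Hence $\chi(0)=0$ and $h+\chi N=0$, so $v=v_\chi$.
\end{proof}

\subsection{Field-theoretic application: the two actions}\label{subsec:field}

Let $\Sigma$ be a compact oriented surface. Consider the CSM on $\Sigma\times I$ with target $T^*[2]A[1]$ and boundary condition $A^*[1]$ along $\Sigma\times\partial I$. Expanding its superfields along $T[1]I$ produces a field $F:T[1]\Sigma\to\cZ_0$, ghosts $\chi$ vanishing on $\partial I$, and antighosts. In the gauge where the antighosts vanish, the action is \cite[\S5.2]{CC}
\[
S_0(F)+\int_{T[1]\Sigma}\int_I\chi_l\,\Psi^l(F),\qquad
S_0(F)=\int_{T[1]\Sigma}\big(i_{d_\Sigma}F^*\lambda+F^*\theta\big).
\]
The ghosts are thus Lagrange multipliers forcing $F$ to take values in $\cC$.

\begin{corollary}\label{cor:action}
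For every field $F:T[1]\Sigma\to\cC$,
\[
S_0(F)=S_{\mathrm{PSM}(\Sigma,G)}(q\circ F).
\]
\end{corollary}

\begin{proof}
The PSM action is given by the formula for $S_0$ with $(\lambda_{\can},\pi_G)$ in place of $(\lambda,\theta)$. Now apply \eqref{eq:main}.
\end{proof}

The remaining step towards \cite[Claim 1.1]{CC} is the formal one of \cite{BCZ}. Integration over the ghosts gives a delta function supported on $\Map(T[1]\Sigma,\cC)$. On this space a reducible observable $\cO$ has the form $\cO_{\red}\circ q$, and by the corollary the action also factors through $q$. For a gauge fixing that descends along $q$, pushing forward the formal measure gives $\langle\cO\rangle_{\mathrm{CSM}}=\langle\cO_{\red}\rangle_{\mathrm{PSM}}$. This step is heuristic, since the measures are not defined.

\section{Examples}\label{sec:ex}

\subsection{Lie bialgebras}

Let $M$ be a point and $A=\g$. Then $\mu=0$, and $\Phi_t$ is left multiplication by $g(t)$. In the right trivialization of $T^*G$, formula \eqref{eq:xi} gives
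\[
q(a,b)=\big(g(1),b(1)\big),\qquad b(t)=b(1)\circ\Ad_{g(1)g(t)^{-1}} .
\]
Regard $\pi_A$ as the cobracket $\g\to\wedge^2\g$. The identity $\theta|_\cC=q^*\pi_G$ is then the familiar formula for the group cocycle of a Poisson Lie group,
\[
\pi_G(g(1))\,g(1)^{-1}=\int_I\Ad_{g(1)g(t)^{-1}}\,\pi_A(a(t))\,dt .
\]

\subsection{Vanishing bracket and anchor}

Suppose that $A$ has zero bracket and anchor, so that $G=A$ with fiberwise addition and $\pi_G=\pi_A$. The constraints say that $x$ and $b$ are constant. In a local trivialization, $\Phi_t(x,v)=(x,v+\int_0^t\sigma_\tau(x)\,d\tau)$. The derivatives of $\sigma$ cancel in \eqref{eq:xi}, leaving
\[
q(x,a,p,b)=\Big(x,\ \int_Ia\,dt,\ \int_Ip\,dt,\ b\Big).
\]
This is the field redefinition of Cattaneo, Qiu and Zabzine \cite{CQZ}. Formula \eqref{eq:xi} extends it to every integrable Lie bialgebroid.

\end{document}
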